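# Execution bounded chemical reaction networks converge in Θ(log³ n) time

Claude

*Autonomous unpublished manuscript*

## Abstract

A chemical reaction network (CRN) is *execution bounded* if only finitely many reactions can occur from each valid initial configuration. Doty and Heckmann showed that such CRNs, given a leader, stably compute all semilinear predicates and functions in $O(n\log n)$ time. They asked whether polylogarithmic time is possible.

We show that the optimal convergence time is $\Theta(\log^3 n)$. Every semilinear predicate and function is stably computed by an execution bounded CRN that converges in expected time $O(\log^3 n)$ and stabilizes in expected time $O(n)$. Conversely, $\Omega(\log^3 n)$ time is needed for every predicate without a *cutoff*, such as parity or majority, whatever leaders and voting convention are allowed. Predicates with a cutoff, which depend only on the input counts truncated at a constant, can be decided in convergence time $O(\log n)$. They are also exactly the predicates decided by execution bounded population protocols.

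## 1 Introduction

A CRN computes by letting molecules collide at random and react according to finitely many rules. For example, $X+X\to\varnothing$ leaves $x \bmod 2$ copies of $X$. On an input of size $n$ this takes expected time $\Theta(n)$, because the last few molecules are slow to find each other. The predicates and functions that can be computed *stably*, meaning correctly regardless of the order of reactions, are the semilinear ones [1, 3, 6].

A leader permits much faster computation. Angluin, Aspnes and Eisenstat [2] decide every semilinear predicate without error in $O(\log^5 n)$ time, and Chen, Doty and Soloveichik [6] extend this to functions. Both rely on a clock that can cycle forever, with every tick involving the whole population. Doty and Heckmann [8] forbid infinite executions, which models a finite supply of fuel. They recover all semilinear predicates and functions in time $O(n\log n)$. Pointing to [2], they ask whether polylogarithmic time survives the restriction.

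There are two notions of time here. A CRN has *converged* once its output is correct and does not change again. It has *stabilized* once no sequence of reactions could change the output. The bounds of [8] concern stabilization. The polylogarithmic bound of [2] concerns convergence, and that protocol needs linear time to stabilize [4]. We answer the question for convergence, with matching bounds, and we also improve the stabilization time.

**Theorem 1.1.**

1. Every semilinear predicate and function is stably computed by an execution bounded CRN with a leader, with convergence time $O(\log^3 n)$ and stabilization time $O(n)$. For a predicate with a cutoff, the convergence time can be made $O(\log n)$.
2. Every execution bounded CRN that stably computes a predicate without a cutoff has convergence time $\Omega(\log^3 n)$.

The exponent has a simple explanation. Making one input molecule visible takes about $\log n$ rounds of doubling. An execution bounded CRN can afford only $O(n)$ reactions in polylogarithmic time, so the signal that starts a round can have only about $n/\log n$ copies. Delivering so dilute a signal to every molecule takes $\log^2 n$ time. The upper bound follows this outline, and the lower bound shows that no other design does better.

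Our construction takes from [2] the phase clock, comparison by cancelling and doubling, and the use of a slow backup behind a timer. The backup is adapted from [6, 8]. Thinning a population by $H+H\to H$ appears in [13], and division with inexact comparisons goes back to [14]. The lower bound uses the linear potential functions of [7, 8]. It is related to the surgery on executions in [4, 5, 9], but a bound on convergence must also preserve the probability of the altered executions. Polylogarithmic parity protocols such as [10] let the number of states grow with $n$, whereas our CRNs are fixed.

The paper is organized as follows. Section 3 bounds the number of reactions available in polylogarithmic time. Sections 4 and 5 give the constructions for predicates and functions. Section 6 proves the lower bound. It also sharpens the negative result of [8] on all-voting CRNs to an exact characterization.

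## 2 Preliminaries

### 2.1 Stable computation with CRNs

A CRN has a finite set $\Lambda$ of species and a finite set $\mathcal R$ of reactions. A reaction $r$ has one or two reactants, any number of products, and a nonzero net effect $\Delta_r\in\mathbb Z^\Lambda$. A *configuration* is a vector in $\mathbb N^\Lambda$. We write $\#S$ for the count of $S$ and $\mathbf e_S$ for its unit vector. A configuration is *terminal* if no reaction applies to it.

An input $\mathbf x\in\mathbb N^d$, of size $n=\|\mathbf x\|_1$, is given as $x_i$ copies of $X_i$ together with a fixed *initial context*. These are the *valid initial configurations*. A single leader can create any context in one reaction. The CRN is *leaderless* if the context is empty.

In a *decider* (CRD), some species vote yes or no, and the output is the unanimous vote of the voters present, if there is one. The CRD is *all-voting* if every species votes, and *single-voting* if exactly one voter is always present. In a *computer* (CRC), the output is the count of a species $Y$. A configuration is *stable* if every configuration reachable from it has the same output. The CRN *stably computes* a predicate or function if every configuration reachable from a valid initial one can reach a stable configuration with the correct output.

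### 2.2 Time model

As in [8], rate constants are 1 and the volume is $n$. The propensities of reactions with reactants $S$, $S+U$ and $S+S$ are respectively
$$\#S,\qquad \frac{\#S\,\#U}{n},\qquad \frac{\#S(\#S-1)}{2n}.$$
Our constructions have $O(n)$ molecules in every reachable configuration, so they obey the finite density constraint. *Convergence time* and *stabilization time* mean the worst expected time over inputs of size at most $n$.

In Sections 4 and 5, "w.h.p." means with probability $1-O(n^{-5})$. We use the following standard estimate for epidemics, coupon collecting and annihilation.

**Lemma 2.1.** Suppose a process passes through finitely many stages and leaves stage $j$ at rate at least $\lambda_j\ge\lambda$. Let $\mu=\sum_j1/\lambda_j$. The process finishes in expected time at most $\mu$, and by time $2\mu+t$ except with probability $e^{-\lambda t/2}$.

*Proof.* An exponential variable $\xi$ of rate $\lambda_j$ satisfies $\mathbb E e^{\lambda\xi/2}\le e^{\lambda/\lambda_j}$. Multiply over the stages and apply Markov's inequality. ∎

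### 2.3 Semilinear sets and cutoffs

A set is *semilinear* if it is a finite union of sets $\mathbf b+\mathbb N\mathbf p_1+\dots+\mathbb N\mathbf p_k$. Equivalently, it is a Boolean combination of threshold conditions $\mathbf a\cdot\mathbf x+b\ge0$ and mod conditions $\mathbf a\cdot \mathbf x\equiv b \pmod q$, where in the latter we may take $\mathbf a\in\mathbb N^d$ [11]. A function is semilinear if its graph is. For a semilinear function $f$, the domain splits into finitely many semilinear *pieces*, and on piece $i$ we have $f(\mathbf x)=(\mathbf a_i\cdot\mathbf x+b_i)/q$ with integers $\mathbf a_i,b_i$ and $q\ge1$ [6, 8].

A predicate $\phi$ has *cutoff* $c$ if $\phi(\mathbf x)=\phi(\min(\mathbf x,c))$ for all $\mathbf x$, with the minimum taken in each coordinate. These are the counting predicates of [3].

**Lemma 2.2.** If $\phi$ is semilinear and has no cutoff, there are an index $i$ and vectors $\mathbf b,\mathbf p\in\mathbb N^d$ with $p_i\ge1$ such that $\phi(\mathbf b+k\mathbf p)\ne\phi(\mathbf b+k\mathbf p+\mathbf e_i)$ for all $k\in\mathbb N$.

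*Proof.* Each set $\{\mathbf x:\phi(\mathbf x)\neq\phi(\mathbf x+\mathbf e_i)\}$ is semilinear. If $x_i$ were bounded on the $i$th set for every $i$, then $\phi$ would have a cutoff. So for some $i$, a linear component of the $i$th set has a period $\mathbf p$ with $p_i\ge 1$. ∎

## 3 Execution bounded chemical reaction networks

A CRN is *execution bounded* if all executions from valid initial configurations are finite. It is *entirely execution bounded* if all executions from all configurations are finite. A *linear potential function* assigns weights in $\mathbb N$ to the species so that every reaction strictly decreases the total weight.

**Theorem 3.1** ([7, 8]). A CRN is entirely execution bounded if and only if it has a linear potential function.

An execution bounded CRN with a leader need not have a potential function, and its executions can be very long. We show that a long execution must rely on species of small count.

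**Lemma 3.2.** For every execution bounded CRD or CRC there is a constant $b$ with the following property. Call a step *small* if one of its reactants has count at most $b$. Then an execution with $s$ small steps, from an input of size $n$, has length $O(n+s)$.

*Proof.* Temporarily add reactions $\varnothing\to X_i$ and start from the initial context. The Karp–Miller coverability graph [12] of this system is finite, has vertex labels in $(\mathbb N\cup\{\omega\})^\Lambda$, and has two properties.

- Every execution is tracked by a walk whose labels agree with the configurations on all finite coordinates. The set of $\omega$-coordinates never shrinks along the walk.
- If $\Omega$ is the set of $\omega$-coordinates of a vertex, then there are reachable configurations that are arbitrarily large on all of $\Omega$ at once.

The added reactions can be moved to the front of any execution, so the configurations in the second property are reachable from valid initial configurations. Let $b$ be the largest finite entry of any label.

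Fix such a set $\Omega$. The original reactions whose reactants all lie in $\Omega$ form an entirely execution bounded CRN. Otherwise an infinite execution of them could be replayed from a reachable configuration that is large enough on $\Omega$. By Theorem 3.1 they have a potential function $\Phi_\Omega$.

Split an execution into at most $|\Lambda|+1$ segments on which $\Omega$ is constant. In a segment, each step either decreases $\Phi_\Omega$, or is small and increases it by $O(1)$. The length of the segment, and hence its final size, is therefore $O(\text{its initial size}+s)$. Apply this to each segment in turn. ∎

**Corollary 3.3.** There is a constant $C_0$ such that, with probability $1-o(1)$, at most $C_0n$ reactions occur by time $\ln^4n$.

*Proof.* Choose $C_0$ so that every execution of length $C_0n$ has more than $n$ small steps. During the first $C_0n$ reactions all counts are $O(n)$, so small steps occur at rate $O(1)$. Apply Markov's inequality. ∎

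## 4 Execution bounded CRDs decide all semilinear sets in $O(\log^3 n)$ time

**Theorem 4.1.** Every semilinear predicate is stably decided by a single-voting CRD whose executions have length $O(n)$, with convergence time $O(\log^3 n)$ and stabilization time $O(n)$. If the predicate has a cutoff, the convergence time can be made $O(\log n)$.

We describe a register machine, simulate it with a linear amount of fuel, and then remove the probability of error.

### 4.1 A register machine with inexact tests

The machine has a finite control, finitely many integer registers, and a parameter $m$. Initially $d$ registers hold the input, a register $\mathsf m$ holds $m$, and the others hold 0. Besides $\mathsf{skip}$, there are three kinds of instruction.

- $\mathsf{inc}(R)$ adds 1 to $R$.
- $\mathsf{move}(R)$ adds fixed integer multiples of $R$ to other registers and sets $R$ to 0.
- $\mathsf{test}(R)$ passes if $R\ge m$, fails if $R<0$, and otherwise may do either.

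Each instruction has *cost* $m$, and a move costs an additional $|R|$.

**Lemma 4.2.** Let $m=\Theta(n/\log n)$, and let a register hold $z$ with $|z|=O(n)$. Using $O(\log n)$ instructions of total cost $O(n)$, the machine can

(a) decide whether $z\ge0$;

(b) if $z\ge0$, compute the quotient and remainder of $z$ by a constant $q$.

*Proof.* Two moves through a spare register can double $R'$, or add a multiple of $R'$ to $R$, at cost $O(m+|R'|)$. To *check* $R\ge R'$, subtract $R'$ from $R$, test, and add it back. This also costs $O(m+|R'|)$. If the check passes then $R\ge R'$, and if it fails then $R<R'+m$. Checks with left side $z$ are done in place, and all others on a scratch copy.

(a) Set $R:=2z+1$, which is nonzero. Test $R$ and $-R$. If either test passes, the sign is known. Otherwise $|R|<m$, and we double $R$ and repeat. There are $O(\log n)$ iterations, and all but the first cost $O(m)$.

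(b) Starting from $M=1$, double $M$ until the check $M\ge\mathsf m$ passes. Then $M$ is a power of two with $m\le M<4m$. We first make $z$ small, accumulating part of the quotient in $Q$:

```
while check(z ≥ qM) passes:
    W := M
    repeat  z := z − qW;  Q := Q + W;  W := 2W
    until check(z ≥ qW) fails
```

The value $z$ stays nonnegative. An outer iteration subtracts $q(W-M)\ge qM$, where $W$ is the final value, and ends with $z<qW+m$. So it at least halves any excess of $z$ over $qM+m$. Each loop therefore has $O(\log (n/m))$ iterations, giving $O((\log\log n)^2)$ instructions in all. The values taken by $W$ sum to $O(n)$, so the cost is $O(n)$.

Now $z$ has a value $z_0$ with $0\le z_0<(q+1)M$. We finish by long division:

```
J := 1;  Q' := 0
until J = M:
    double z, Q' and J
    while check(z ≥ qM) passes:  z := z − qM;  Q' := Q' + 1
```

Since $J\le M$ is a power of two, the check $4J\ge3M$ decides exactly whether $J=M$. After each outer iteration, $z+qMQ'=Jz_0$ and $0\le z<(q+1)M$. Thus the inner loop runs at most three times per iteration, and all values handled are $O(m)$.

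At the end $z/M=z_0-qQ'$ is an integer in $\{0,\dots,q\}$, which we find by constantly many uses of (a). If it equals $q$, we replace it by 0 and increment $Q'$. It is then the remainder, and $Q+Q'$ is the quotient. ∎

Consequently the machine evaluates any semilinear predicate or function with $O(\log n)$ instructions and cost $O(n)$.

### 4.2 Simulating the machine with bounded fuel

**Lemma 4.3.** Let $\bar m$ be $n/\ln n$ or $n$, and put $\tau=(n/\bar m)\ln n$. Suppose a program has cost $O(n)$ whenever $m=\Theta(\bar m)$, however its tests are resolved. Then there is a CRN with a linear potential function that, with probability $1-O(n^{-4})$, runs the program with $m=\Theta(\bar m)$ in time $O(\tau)$ per instruction.

**Construction.** A register is represented by positive and negative *tokens*, and its value is the difference of their counts. A leader $L$ holds the finite control. There are also $m$ *agents*, each holding an instruction (or the value *idle*) and a flag. The leader and the agents have a *phase* modulo $4k$, for a constant $k$.

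A *round* executes one instruction and consists of four *quarters* of $k$ phases each. The first round executes $\mathsf{skip}$. Tokens and agents are either *charged* or *uncharged*, and are created uncharged. Agents are created idle and unflagged, in phase 0.

Each input molecule $X_i$ turns into a positive token of register $i$ and $\gamma$ copies of a fuel species $F$, for a constant $\gamma$. If $\bar m=n$, it also yields an agent and a positive token of $\mathsf m$. If $\bar m=n/\ln n$, it instead also yields $H+E_0$. In that case the context contains one $E_1$, and we add
$$H+H\to H,\qquad E_1+E_0\to2E_1,\qquad E_1+H\to E_1+\text{agent}+\text{token of }\mathsf m .$$

The remaining reactions are as follows. They ignore charge except where it is mentioned.

1. An uncharged token or agent consumes one $F$ and becomes charged.
2. Opposite tokens of the same register annihilate.
3. When $L$ meets a charged agent in its own phase, both advance one phase and the agent becomes uncharged. The agent receives the current instruction if the new phase is in the first half of a round, and otherwise becomes idle.
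4. When an agent is $1,\dots,k$ phases ahead of a charged agent, the latter copies its phase and instruction and becomes uncharged.
5. An agent holding $\mathsf{move}(R)$ converts a charged token of $R$ into the prescribed tokens.
6. An unflagged agent holding $\mathsf{test}(R)$ becomes flagged on meeting a negative token of $R$ or a flagged agent.

An agent loses its flag when it becomes idle. On beginning an $\mathsf{inc}$ round, $L$ emits a token. In a $\mathsf{test}$ round, $L$ reads the flag of the agent it meets on leaving the second quarter, and the test passes if that agent was unflagged. The leader *halts* in the last phase of the last round.

*Proof.* **Potential function.** Give weight 1 to tokens and unflagged agents, and weight 0 to flagged agents and $L$. Let a charge add a large constant $\beta$, and let $F$ weigh $\beta+1$. Reactions 3–5 each destroy a charge, so all of 1–6 decrease the weight. Finally give $E_1,E_0,H$ the weights $0,1,3$, and give the inputs a sufficiently large weight.

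**Initialization.** By Lemma 2.1, w.h.p. all inputs, all $E_0$ and all $H$ are gone by a time $t_1=O(\log n)$. We claim that w.h.p. $c_1\bar m\le m\le c_2\bar m$ for absolute constants $c_1,c_2>0$. Only the case $\bar m=n/\ln n$ needs proof.

The total number of inputs, copies of $H$ and agents starts at $n$ and decreases only through $H+H\to H$. Put $u_0=n/(4t_1)$. While this total is at most $2u_0$, it decreases at rate at most $2u_0^2/n$, which gives at most $u_0/2$ expected decreases by time $t_1$. A Chernoff bound shows that $m\ge u_0$ w.h.p.

For the upper bound, put $t_0=\frac14\ln n$. The count of $E_1$ is dominated by a Yule process of rate 1, so w.h.p. it is at most $\sqrt n$ until $t_0$. Hence w.h.p. at most $n^{2/3}$ agents are created by then. After time $t_0/2$, w.h.p. at most $2n^{7/8}$ inputs remain. From then on, the number $u$ of inputs and copies of $H$ decreases at rate at least $u^2/(10n)$ while $u\ge 200n/\ln n$. By Lemma 2.1 it falls to this level by time $t_0$ w.h.p. So $m\le n^{2/3}+200n/\ln n$.

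**The clock.** We choose a large constant $A$, then $k$, then $\gamma$. For the analysis, count phases in $\mathbb N$. Stop the process at the first violation of any claim in this proof, or if $\#F<n$ after time $t_1$. Each estimate below uses the other claims only at earlier times. A union bound over $O(\log n)$ events will therefore finish the proof.

*(i) Any $k$ consecutive phases of $L$ last at least $A\tau$.*

When $L$ enters phase $j\ge1$, exactly one agent has phase $j$. While $L$ stays in that phase, the expected number of such agents after time $t$ is at most $e^{c_2\bar mt/n}$. Put $\alpha=1/(4c_2)$. Conditionally on the past, the phase ends within time $\alpha\tau$ with probability at most $\alpha\tau n^{1/4}/n\le n^{-1/2}$. So w.h.p. at most ten of $k$ consecutive phases are this short, allowing for phase 0. Take $k=10+\lceil A/\alpha\rceil$.

*(ii) Within time $A\tau$ after $L$ enters phase $j$, all agents have phase at least $j$.*

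Work after time $t_1\le A\tau/2$. Let $i\ge1$ agents have phase at least $j$. Among the others, let $u$ be charged and $v$ uncharged, and put $V=(u+\frac54v)/i$. Three kinds of step change $V$.

- One of the $u$ agents reaches phase at least $j$. This has rate $iu/n$ and decreases $V$ by at least $m/(2i^2)$.
- One of the $v$ agents is charged. This has rate at least $v$ and decreases $V$ by $1/(4i)$.
- One of the $u$ agents copies a phase below $j$. This has rate at most $um/n$ and increases $V$ by $1/(4i)$.

The drift of $V$ is thus at most $-\frac{um}{4ni}-\frac{v}{4i}\le-\frac{m}{5n}V$. Initially $V\le2m$, and $V\ge1/m$ unless $i=m$. So the probability that $i<m$ after time $t$ is at most $2m^2e^{-mt/(5n)}$. This proves (ii) for large $A$.

By (i) and (ii), while $L$ is in phase $j$ all agents have phases in $[j-k,j]$. Comparisons modulo $4k$ are therefore correct. Once all agents share the phase of $L$, w.h.p. they are all charged within time $O(\log n)$, and $L$ then advances at rate $m/n$. So w.h.p. every phase lasts $O(\tau)$.

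**Instructions.** All agents hold the current instruction throughout the second quarter of a round, and all are idle throughout the fourth. Each quarter lasts at least $A\tau$.

In a move, each source token is charged at rate at least 1 and then converted at rate $m/n$. So w.h.p. none remains after the second quarter. Annihilation preserves all register values.

Suppose a register $R$ has $j$ tokens of its minority sign. They annihilate at rate $j(j+|R|)/n$, which is at least $jm/n$ if $j\ge m$ or $|R|\ge m$. Hence w.h.p., at the end of each round, $j\le m$, and $j=0$ if $|R|\ge m$.

It follows that a test with $R\ge m$ sets no flag. If $R<0$, a negative token is present throughout the round, and w.h.p. the resulting epidemic flags every agent during the second quarter. The constant $A$ needed for these estimates is independent of $k$ and $\gamma$, because there are at most $n^2$ tokens for large $n$.

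**Fuel.** An agent is discharged only when its phase increases, so the agents use $O(km)$ fuel per round. Each token is charged at most once, and a move converts at most $|R|+2m$ tokens. The total fuel used is thus $O(n)$, with a constant independent of $\gamma$. A large enough $\gamma$ keeps $\#F\ge n$. ∎

In a successful run all agents are idle when $L$ halts. No continuation of the run can then perform another move.

**Lemma 4.4.** If $\phi$ has a cutoff, then a CRN with a linear potential function makes $L$ halt with the value $\phi(\mathbf x)$ in time $O(\log n)$, with probability $1-O(n^{-4})$.

*Proof.* Use $\bar m=n$. It suffices to decide $x_i\ge j$, for a constant $j\ge1$, in $O(1)$ rounds. Take fresh registers $P,N,U,U',\mathrm{Red},\mathrm{Blue}$, and add the following reactions on their positive tokens:
$$U+P\to P+\mathrm{Red},\qquad U+N\to N+\mathrm{Blue},$$
$$U'+\mathrm{Red}\to2\,\mathrm{Red},\qquad U'+\mathrm{Blue}\to2\,\mathrm{Blue}.$$
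Giving the tokens of $U$ and $U'$ weight 2, and enlarging $\beta$, preserves the potential function.

Set $P:=2x_i$ and $N:=2j-1$, copy $\mathsf m$ into $U$, and skip a round. W.h.p. at least $A\ln n$ tokens are colored. Each is red independently with probability $p=2x_i/(2x_i+2j-1)$. Note that $|p-\frac12|\ge1/(8j)$, and that $p>\frac12$ exactly when $x_i\ge j$.

Next move $U$ to a spare register and from there to $U'$, and skip a round. W.h.p. all $n$ tokens are now colored. This second stage is a Pólya urn, so the red fraction is a martingale whose increment at size $s$ is at most $1/s$. By the inequalities of Hoeffding and Azuma, for large $A$ the final fraction is w.h.p. within $1/(16j)$ of $p$.

Then $8j(\mathrm{Red}-\mathrm{Blue})$ has absolute value at least $m$, and one test gives the answer. ∎

### 4.3 Removing the error

*Proof of Theorem 4.1.* Run the CRN of Lemma 4.3 or 4.4 for $\phi$. The leader $L$ votes no until it halts, and then votes its answer. We add a backup and a timer, both stored in the state of one further molecule $B$. Their input-dependent molecules are additional products of the reactions that consume the $X_i$.

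**Backup.** For each threshold condition $z=\mathbf a\cdot\mathbf x+b\ge0$, represent $z$ by signed unit tokens that annihilate in pairs. The molecule $B$ stores a value in $\{0,-1\}$, initially 0. It absorbs a negative token when this value is 0, and a positive token when it is $-1$. At termination the value is 0 exactly when $z\ge0$.

For each mod condition, the inputs produce tokens carrying residues. These merge in pairs by adding residues, and $B$ absorbs them into a stored residue. The stored values determine an *opinion* of $B$, which equals $\phi(\mathbf x)$ at termination.

Every backup reaction removes a token. When $j$ pairs of one kind remain, they react at rate $\Omega(j^2/n)$. Once no pairs remain, $B$ needs $O(1)$ further reactions. By Lemma 2.1, the backup terminates in expected time $O(n)$, and w.h.p. before time $n^{3/2}$.

**Timer.** Each input produces one $G$. The molecule $B$ has a timer index, initially 0, with reactions
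$$B_j+L\to B_{j+1}+L\quad(0\le j<12),\qquad B_{12}+L\to B^*,\qquad B_j+G\to B_0\quad(1\le j\le12).$$
These apply to every state of $L$. The molecule $B^*$ continues the backup and votes its opinion.

The molecules $B$ and $L$ meet at rate $1/n$. W.h.p. they meet at most five times before all copies of $G$ exist, and at most $n^{2/3}$ times before time $n^{3/2}$. Creating $B^*$ by that time then requires seven consecutive meetings that each win a race against at least $n/2$ copies of $G$. This has probability at most $n^{2/3}(2/n)^7$.

**Correctness.** The simulation, the backup and the timer each perform $O(n)$ reactions in any execution. Exactly one voter is always present. Every terminal configuration contains $B^*$ with the correct opinion. So the CRD stably decides $\phi$.

**Time.** With probability $1-O(n^{-4})$, the simulation succeeds and the backup terminates before time $n^{3/2}$, and $B^*$ does not appear before that time. In this event the output is correct forever once $L$ halts. The configuration is stable once the backup has also terminated, because replacing $L$ by $B^*$ no longer changes the vote.

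Failure of this event is determined by time $n^{3/2}$. At most $O(n)$ reactions then remain, each taking expected time at most $n$. So failure contributes $o(1)$ to both expectations. ∎

**Corollary 4.5.** The same time bounds hold for execution bounded all-voting CRDs.

*Proof.* Let each input also produce an inert molecule. Give every molecule a tag in $\{\bot,0,1\}$, initially $\bot$, and let it vote yes exactly when its tag is 1. Products inherit a tag other than $\bot$ from a reactant whenever there is one. As exceptions, $L$ takes its answer as its tag on halting, and $B^*$ always carries its opinion.

Add reactions by which any molecule tagged 0 or 1 passes its tag to a molecule tagged $\bot$. Add reactions by which $B^*$ imposes its tag on any molecule that differs. Between two original reactions each molecule changes its tag at most twice. So executions have length $O(n^2)$, and terminal configurations are correct.

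In a successful run, the number of $\bot$ tags never increases after $L$ halts. W.h.p. an epidemic tags the $n$ inert molecules in time $O(\log n)$, and they tag everything else in a further $O(\log n)$. Failure again contributes $o(1)$. ∎

## 5 Execution bounded CRCs compute all semilinear functions in $O(\log^3 n)$ time

**Theorem 5.1.** Every semilinear function $f$ is stably computed by an execution bounded CRC with convergence time $O(\log^3n)$ and stabilization time $O(n)$.

*Proof.* The simulated machine finds the piece containing $\mathbf x$ and computes $f(\mathbf x)$ by Lemma 4.2. The registers $M,W,Q,Q'$ in that lemma are never subtracted from, so in a successful run the result consists of positive tokens only. A final move converts each positive token of the result into one $Y$, together with one $N_i$ for every piece $i$. Let $y$ be the number of copies of $Y$ made this way. In every execution $y=O(n)$.

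Use the backup and timer of Section 4.3, with the opinion of $B$ now naming a piece. For each piece $i$, we also compute $\lfloor(\mathbf a_i\cdot\mathbf x+b_i)/q\rfloor$ as a difference of counts of $P_i$ and $N_i$. To do so, write each coefficient as $qu+\rho$ with $0\le\rho<q$. The corresponding input (or, for $b_i$, the context) supplies $|u|$ copies of $P_i$ or $N_i$, according to the sign of $u$, and a residue token $\rho$. Residue tokens of piece $i$ merge in pairs, emitting one $P_i$ on each carry. Add the reaction $P_i+N_i\to\varnothing$.

Write $B_i^*$ for $B^*$ with opinion $i$. For all $i$ and all $j\ne i$, add the corrections
$$\begin{aligned}
B_i^*+P_i&\to B_i^*+P_i^*+Y, & B_i^*+N_j^*&\to B_i^*+N_j+Y,\\
B_i^*+N_i&\to B_i^*+N_i', & N_i'+Y&\to N_i^*,\\
B_i^*+P_j^*&\to B_i^*+P_j', & P_i'+Y&\to P_i .
\end{aligned}$$
They maintain the invariant
$$\#Y=y+\sum_j\big(\#P_j^*+\#P_j'-\#N_j^*\big),$$
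so all counts remain $O(n)$. While the opinion is fixed, each of the $O(n)$ tokens changes form at most twice. The opinion changes $O(n)$ times. Hence executions have length $O(n^2)$.

In a terminal configuration the opinion $i$ is correct. No $P_i$ or $N_i$ is present, and no $P_j^*$ or $N_j^*$ with $j\ne i$. Counting the tokens of piece $i$ gives $\#P_i^*+\#P_i'-\#N_i^*-\#N_i'=f(\mathbf x)-y$. Therefore
$$\#Y=f(\mathbf x)+\#N_i'+\sum_{j\neq i}\#P_j'.$$
If any term after $f(\mathbf x)$ were positive, a copy of $Y$ would be present and could react. So $\#Y=f(\mathbf x)$.

In a successful run, $y=f(\mathbf x)$ when $L$ halts. The backup, including the new merges and annihilations, terminates in expected time $O(n)$, and w.h.p. before $B^*$ appears. At that point no $P_i$ or $N_i$ of the correct piece remains, and there are no starred or primed tokens. No correction can ever fire, so the configuration is stable, and $\#Y$ has been correct since $L$ halted.

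Failure has probability $O(n^{-4})$ and costs expected time $O(n^3)$. ∎

## 6 Limitations of execution bounded CRNs

**Theorem 6.1.** An execution bounded CRD or CRC that stably computes a $\{0,1\}$-valued function without a cutoff has convergence time $\Omega(\log^3n)$.

We deduce this from a stronger statement: before that time, an execution bounded CRN cannot detect one extra copy of a plentiful input.

**Theorem 6.2.** For every execution bounded CRD or CRC there is $c>0$ with the following property. Let $\|\mathbf x\|_1=n$, $x_i\ge\sqrt n$ and $T=\lfloor c\ln^3n\rfloor$. Consider the configuration at time $T$ with all counts truncated at 2. Its distributions on inputs $\mathbf x$ and $\mathbf x+\mathbf e_i$ are at total variation distance $o(1)$, uniformly in $\mathbf x$.

*Proof of Theorem 6.1.* The function is semilinear. Lemma 2.2 gives, for every large size bound, inputs $\mathbf x$ and $\mathbf x+\mathbf e_i$ within a constant of that size, with different answers and $x_i=\Omega(n)$. Suppose both converge in expected time at most $T/4$. Then each has its correct output at time $T$ with probability at least $3/4$. Whether the output is 0 or 1 is visible in the truncated configuration, so this contradicts Theorem 6.2. ∎

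To prove Theorem 6.2, we turn a typical trajectory on $\mathbf x$ into one on $\mathbf x+\mathbf e_i$ by inserting and deleting a few reactions. We arrange that the two trajectories differ only on species of high count, and then show that they are almost equally likely.

### 6.1 Regular trajectories

Implicit constants depend only on the CRN. Put
$$g=|\Lambda|+1,\qquad\theta=n^{1/4},\qquad h=n^{1/5},\qquad K=n^{1/100}.$$
A *trajectory* is the set of events $(t,r)$ up to time $T+g+1$, where the event $(t,r)$ means that reaction $r$ fires at time $t$. *Slot* $j$ is the interval $(j,j+1]$. Let $\lambda_r(t)$ be the propensity of $r$ just before time $t$. For an interval $I$, let $N_r(I)$ count the firings of $r$ in $I$, and let $\mu_r(I)=\int_I\lambda_r$.

Up to a constant, $\lambda_r$ is a product of one or two *factors* $u$, each of the form $\#S$ or $\#S-1$. Put $\hat u=1/u$ if $u\ge n^{1/6}$, and $\hat u=0$ otherwise. Let $\mathcal F_r$ consist of the products of nonempty subfamilies of these functions $\hat u$ and the constant $1/(n+1)$.

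A trajectory on input $\mathbf x$ is *regular* if the following hold.

- **(R1)** At most $C_0n$ reactions occur. In particular, all counts are $O(n)$.
- **(R2)** No bimolecular reaction fires while both its reactants have count at most $n^{1/3}$.
- **(R3)** $|N_r(I)-\mu_r(I)|\le\sqrt{\mu_r(I)}\,\ln n+\ln^2n$ for all $r$ and $I$.
- **(R4)** $\big|\int_0^t f\,(dN_r-\lambda_r\,ds)\big|\le n^{-1/20}$ for all $r$, $t$ and $f\in\mathcal F_r$.

**Lemma 6.3.** The trajectory is regular with probability $1-o(1)$.

*Proof.* (R1) is Corollary 3.3, and we stop the process if it fails. The firings excluded by (R2) have total rate $O(n^{-1/3})$.

For (R3), represent $N_r$ as a unit Poisson process run at speed $\lambda_r$. Apply Chernoff bounds to all intervals with integer endpoints in $[0,n^2]$.

For (R4), we have $f\le n^{-1/6}$ and $f\lambda_r=O(1)$. The martingale therefore has variance $O(Tn^{-1/6})$, and Doob's inequality applies. ∎

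**Lemma 6.4.** The following hold on a regular trajectory.

(a) Let $Z$ be the total count of a set of species. Suppose that during $[s,t]$ the reactions that decrease $Z$ have total propensity at most $\rho Z$. Then $Z(t)\ge Z(s)2^{-1-O(\rho(t-s))}$, provided this bound is at least $\ln^3n$. In particular, a count of at least $\ln^4n$ loses at most a constant factor in constant time.

(b) Suppose $r$ fires $N\ge\ln^4n$ times in a slot. Then all its reactants and products have count $\Omega(N)$ at the end of the slot, and $r$ fires $\Omega(N)$ times in each of the next $g+1$ slots.

*Proof.* (a) To fall from $z$ to $z/2$ while staying at most $z$ requires $\Omega(z)$ firings. By (R3), this takes time $\Omega(1/\rho)$. By (R1), we can always take $\rho=O(1)$.

(b) By (R3), $\lambda_r=\Omega(N)$ at some time in the slot. By (R1), each reactant has count $\Omega(N)$ at that time. By (a), the reactant counts and $\lambda_r$ stay $\Omega(N)$ for constant time, and (R3) gives the later firings.

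Suppose a product has maximum count $z$ in the slot. It is produced at least $N$ times and used as a reactant $O(z+\ln^2n)$ times. Hence $z=\Omega(N)$, and (a) applies. ∎

### 6.2 Hiding one molecule

Consider integers $k_{r,j}$, meaning that we insert $k_{r,j}$ firings of $r$ in slot $j$, or delete $|k_{r,j}|$ of them if $k_{r,j}<0$. The resulting *discrepancy* at time $j$ is
$$\mathbf D_j=\mathbf e_{X_i}+\sum_{j'<j}\sum_rk_{r,j'}\Delta_r .$$
We call $(k_{r,j})$ a *plan* for a trajectory if $\sum|k_{r,j}|\le K$ and the following hold for every slot $j$.

- **(P1)** Every species in the support of $\mathbf D_j$ has count at least $h$ at time $j$.
- **(P2)** If $k_{r,j}\ne0$, then $r$ fires at least $h$ times in slot $j$, and all its reactants and products have count at least $h$ at time $j$.

**Lemma 6.5.** If $c$ is small enough and $n$ is large, every regular trajectory has a plan.

*Proof.* We cut time into a small multiple of $\ln n$ windows. We then carry the discrepancy across each window while enlarging it by only a constant factor.

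**Step 1: windows.** Put $\delta=1/(\kappa\ln n)$ and $\ell=\lfloor\varepsilon\kappa\ln^2n\rfloor$. The constant $\varepsilon$ depends only on the CRN and is fixed in Step 3. The constant $\kappa$ is fixed in Step 2.

Let $t_0=0$. Given $t_w<T$, let $t_{w+1}$ be the largest integer in $(t_w,\min(t_w+\ell,T)]$ such that at most $\delta n$ reactions occur in $(t_w,t_{w+1}+g]$. In this case, call the window $[t_w,t_{w+1}]$ *quiet*. If there is no such integer, put $t_{w+1}=t_w+1$.

Every window but the last either has length $\ell$ or has more than $\delta n$ reactions in $(t_w,t_{w+1}+g+1]$. Each slot lies in at most $g+2$ of these intervals. By (R1), the number $W$ of windows satisfies
$$W\le\frac{(g+2)C_0}{\delta}+\frac T\ell+1\le\Big((g+2)C_0\kappa+\frac{2c}{\varepsilon\kappa}\Big)\ln n+1 .$$
Choosing $\kappa$ and then $c$ small makes $W/\ln n$ as small as we wish.

**Step 2: the discrepancy between windows.** Let $\mathcal R_w$ be the set of reactions that fire at least $\theta$ times in some slot of window $w$. Let $G_W$ be the set of species with count at least $\theta$ at time $T$. Working backwards, define
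$$G_w^*=\Big\{S:\ \mathbf e_S\in\mathbb Z^{G_{w+1}}+\sum_{r\in\mathcal R_w}\mathbb Z\Delta_r\Big\},$$
and let $G_w$ consist of the species of $G_w^*$ with count at least $\theta$ at time $t_w$. Note that $G_{w+1}\subseteq G_w^*$.

Let $b_w$ be the total count at time $t_w$ of the species outside $G_w$. We claim that
$$b_w\le(2|\mathcal R|+|\Lambda|)\,\theta\,(T-t_w+1).$$
This holds for $w=W$. Assume it for $w+1$, and let $Z$ be the total count of the species outside $G_w^*$. Then $Z(t_{w+1})\le b_{w+1}$.

Suppose a reaction of $\mathcal R_w$ decreases $Z$ and has exactly one reactant molecule $S$ outside $G_w^*$. Then all its products lie in $G_w^*$. So $\mathbf e_S+\Delta_r\in\mathbb Z^{G_w^*}$, which puts $S$ in $G_w^*$, a contradiction. Thus a reaction of $\mathcal R_w$ that decreases $Z$ has two reactants outside $G_w^*$. By (R2), it cannot fire while $Z\le n^{1/3}$.

The reactions outside $\mathcal R_w$ decrease $Z$ by at most $2|\mathcal R|\theta(t_{w+1}-t_w)$ in total. If $Z$ ever exceeded $n^{1/3}$ in the window, considering the last such time would give $Z(t_{w+1})\ge n^{1/3}-O(\theta T)$. This contradicts the bound on $b_{w+1}$. Hence
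$$Z(t_w)\le b_{w+1}+2|\mathcal R|\theta(t_{w+1}-t_w).$$
Since $b_w\le Z(t_w)+|\Lambda|\theta$, the claim follows.

As $x_i\ge\sqrt n>b_0$, we have $X_i\in G_0$. Starting from $\mathbf v_0=\mathbf e_{X_i}$, we can therefore choose integers $a_{w,r}$ such that
$$\mathbf v_{w+1}=\mathbf v_w+\sum_{r\in\mathcal R_w}a_{w,r}\Delta_r\in\mathbb Z^{G_{w+1}} .$$
There are finitely many possible pairs $(G_{w+1},\mathcal R_w)$. Fix a representation of each unit vector of $G_w^*$ for each pair, and extend linearly. This gives
$$\|\mathbf v_{w+1}\|_1+\sum_r|a_{w,r}|\le C_1\|\mathbf v_w\|_1$$
for a constant $C_1\ge2$ depending only on the CRN. Choose $\kappa$ and $c$ so that $C_1^W\le n^{1/200}$.

**Step 3: the discrepancy inside a window.** A species may be plentiful at both ends of a window and absent in between. We must store the discrepancy in species that stay plentiful.

For each window we construct a linear map $\sigma:\mathbb Z^\Lambda\to\mathbb Z^{\mathcal R}$ of norm $O(1)$, and put $\pi(\mathbf v)=\mathbf v+\sum_r\sigma_r(\mathbf v)\Delta_r$. These maps will have the following property.

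> **(∗)** Suppose $S$ has count $\Omega(\theta)$ at an integer time $s\in[t_w,t_{w+1}]$. Then every reaction in the support of $\sigma(\mathbf e_S)$ meets the bounds of (P2) in slot $s+g$. Moreover, every species in the support of $\pi(\mathbf e_S)$ has count at least $h$ at all integer times in $[s+g,t_{w+1}+g]$.

A window that is not quiet has length 1, so $\sigma=0$ works by Lemma 6.4(a).

Consider a quiet window, and let $C_2$ bound the change of any count in one reaction. Call a species *abundant* if its count at time $t_w$ is at least $(C_2+1)\delta n$, and *scarce* otherwise. Throughout $[t_w,t_{w+1}+g]$, abundant species have count at least $\delta n$, and scarce species have count $O(\delta n)$.

An *open reaction of $U$* is a reaction with exactly one scarce reactant molecule, of species $U$. Its propensity is at least $\delta\,\#U$. The *descendants* of $U$ are $U$ itself and the scarce species obtained from it by chains of open reactions.

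A *trap* is a nonempty set $P$ of scarce species such that every open reaction of a member of $P$ has a product in $P$. An *anchor* is a member of a minimal trap. We need four facts.

1. *Every scarce species can be rewritten by open reactions into anchors and abundant species, when abundant reactants are freely available.* The scarce species for which this fails would form a trap. That trap would contain a minimal trap, and hence an anchor, for which the statement is trivial.

2. *The members of a minimal trap are descendants of one another.* The descendants of one member that lie in the trap themselves form a trap.

3. *If a scarce species has count $N\ge h$ at an integer time $t\in[t_w,t_{w+1}]$, then its descendants have count $\Omega(\delta^gN)$ at time $t+g$. Their open reactions fire $\Omega(\delta^gN)$ times in slot $t+g$, and the reactants and products of those reactions have count $\Omega(\delta^gN)$ at time $t+g$.* By (R3) and Lemma 6.4, each link of a chain takes one slot and loses a factor $O(1/\delta)$. At most $g-2$ links are needed. The open reactions of all descendants therefore fire $\Omega(\delta^gN)$ times in slot $t+g-1$, and Lemma 6.4(b) applies.

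4. *If the total count of a trap is at least $h$ at some time in $[t_w,t_{w+1}+g]$, it loses at most a factor $n^{1/100}$ during the rest of that interval.* Only reactions with two scarce reactants can decrease this count. So Lemma 6.4(a) applies with $\rho=O(\delta)$. Since $\delta\ell\le\varepsilon\ln n$, a small enough $\varepsilon$ suffices.

For abundant $S$, put $\sigma(\mathbf e_S)=0$. For scarce $S$, let $\sigma(\mathbf e_S)$ count the reactions in a fixed rewriting from fact 1. There are finitely many possible sets of abundant species, so $\sigma$ has norm $O(1)$. The first part of (∗) follows from fact 3.

The support of $\pi(\mathbf e_S)$ consists of abundant species and of anchors that descend from $S$. Let $U$ be such an anchor, in a minimal trap $P$. By fact 3 and Lemma 6.4(a), $U$ has count $\Omega(\delta^g\theta)$ from time $s+g$ to time $s+2g$.

For a later integer time $j\le t_{w+1}+g$, fact 4 gives a member of $P$ with count $\Omega(\delta^g\theta n^{-1/100})$ at time $j-g$. By facts 2 and 3, $U$ has count $\Omega(\delta^{2g}\theta n^{-1/100})\ge h$ at time $j$. This proves (∗).

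**Step 4: the plan.** Write $\sigma_w,\pi_w$ for the maps of window $w$. For each $r\in\mathcal R_w$, choose a slot of the window in which $r$ fires at least $\theta$ times, and let $s_r$ be the time at which that slot ends. Window $w$ contributes the following edits:

- $\sigma_w(\mathbf v_w)$ in slot $t_w+g$;
- for each $r\in\mathcal R_w$, $a_{w,r}$ firings of $r$ together with $a_{w,r}\sigma_w(\Delta_r)$, in slot $s_r+g$;
- $-\sigma_w(\mathbf v_{w+1})$ in slot $t_{w+1}+g$.

Their net effect is $\mathbf v_{w+1}-\mathbf v_w$. Hence $\mathbf D_j=\mathbf e_{X_i}$ for $j\le g$. For $t_w+g<j\le t_{w+1}+g$,
$$\mathbf D_j=\pi_w(\mathbf v_w)+\sum_{r:\ s_r+g<j}a_{w,r}\,\pi_w(\Delta_r).$$

The species in the supports of $\mathbf v_w$, $\Delta_r$ and $\mathbf v_{w+1}$ have count $\Omega(\theta)$ at times $t_w$, $s_r$ and $t_{w+1}$ respectively. So (∗) and Lemma 6.4 give (P1) and (P2). The total number of edits is $O(C_1^W)\le K$. ∎

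### 6.3 The edited trajectory is almost as likely

*Proof of Theorem 6.2.* A plan depends on the whole trajectory, so we first make it recoverable from the edited trajectory.

Partition $\mathbb Z$ into intervals of length $\lceil n^{1/10}\rceil$. The *cell* of a trajectory records, for every reaction $r$ and slot $j$, which interval contains the number $N_{r,j}$ of firings of $r$ in slot $j$. Call a regular trajectory *good* if no $N_{r,j}$ is within $K$ of an endpoint of its interval. If the partition is shifted uniformly at random, a given regular trajectory fails to be good with probability $O(TKn^{-1/10})$. So we can fix a shift for which the trajectory is good with probability $1-o(1)$.

For each cell containing a regular trajectory, fix a plan for one such trajectory. Within a cell, counts at integer times vary by $O(Tn^{1/10})$. So this plan satisfies (P1) and (P2), with $h/2$ in place of $h$, for all trajectories in the cell.

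**The edit.** Given a good trajectory $\omega$, use the plan of its cell to form $\omega'$. Write $\mu_{r,j}$ for the integral of $\lambda_r$ over slot $j$.

- If $k_{r,j}>0$, insert $k_{r,j}$ firings of $r$ at independent times in slot $j$, with density $\lambda_r/\mu_{r,j}$.
- If $k_{r,j}<0$, delete a uniformly random set of $|k_{r,j}|$ firings of $r$ from slot $j$.

Start $\omega'$ from input $\mathbf x+\mathbf e_i$. At every time, the difference $\mathbf D(t)$ between the two configurations has norm $O(K)$. By Lemma 6.4(a), it is supported on species of count $\Omega(h)$. So $\omega'$ is a valid trajectory, and its truncated configuration at time $T$ agrees with that of $\omega$. Since $\omega$ is good, $\omega'$ lies in the same cell.

Use primes for quantities of $\omega'$, whose volume is $n+1$. The *reverse edit* reads the plan from the cell of $\omega'$ and applies its negative by the same rules, using the densities $\lambda'_r/\mu'_{r,j}$. Trajectories on which this is undefined are discarded.

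We compare two measures on pairs $(\omega,\omega')$. Under $\nu$, we sample $\omega$ on input $\mathbf x$, keep it if it is good, and edit it. Under $\nu'$, we sample $\omega'$ on input $\mathbf x+\mathbf e_i$ and apply the reverse edit.

With respect to Lebesgue measure on the event times, a trajectory has density
$$\exp\Big(-\sum_r\int\lambda_r\Big)\prod_{(t,r)\in\omega}\lambda_r(t).$$
Describe a pair by its common, inserted and deleted events. On the pairs generated by $\nu$, the ratio of the density of $\nu'$ to that of $\nu$ is then $\Pi_1\Pi_2$, where
$$\Pi_1=\exp\Big(-\sum_r\int(\lambda_r'-\lambda_r)\Big)\prod_{(t,r)\in\omega\cup\omega'}\frac{\lambda'_r(t)}{\lambda_r(t)},$$
$$\Pi_2=\prod_{k_{r,j}>0}\frac{\mu_{r,j}^{\,k_{r,j}}\,N_{r,j}!}{(N_{r,j}+k_{r,j})!}\ \prod_{k_{r,j}<0}\frac{N_{r,j}!}{(N_{r,j}-|k_{r,j}|)!\ (\mu'_{r,j})^{|k_{r,j}|}} .$$

**Estimating $\Pi_1$.** Write $\lambda_r'=(1+\xi_r)\lambda_r$. Then $1+\xi_r$ is the product of $1+D_u\hat u$ over the factors $u$ of $\lambda_r$, where $D_u$ is the discrepancy of the species in $u$. If $r$ is bimolecular, there is a further factor $1-\frac1{n+1}$.

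Thus $|\xi_r|=O(Kn^{-1/6})$. Moreover, on each of the at most $K+1$ intervals between edits, $\xi_r$ is a fixed linear combination of the functions in $\mathcal F_r$, with coefficients $O(K^2)$. By (R4),
$$\Big|\int\xi_r\,(dN_r-\lambda_r\,dt)\Big|=O(K^3n^{-1/20})=o(1).$$
For $f\in\mathcal F_r$, (R4) and $f\lambda_r=O(1)$ give $\int f\,dN_r=O(T)$. Hence $\int\xi_r^2\,dN_r=O(K^3Tn^{-1/6})=o(1)$. The inserted events contribute $O(K^2n^{-1/6})$ to $\ln\Pi_1$. Expanding $\ln(1+\xi_r)$ now gives $\ln\Pi_1=o(1)$.

**Estimating $\Pi_2$.** This is a product of at most $K$ ratios. Each compares a number $N_{r,j}+O(K)$ with $\mu_{r,j}$ or $\mu'_{r,j}$, where $N_{r,j}\ge h/2$. By (R3) and the bound on $\xi_r$, each ratio is $1+O(n^{-1/10}\ln n)$. So $\Pi_2=1+o(1)$.

Therefore $\nu'\ge(1-o(1))\nu$. The measure $\nu$ has mass $1-o(1)$ and is carried by pairs whose truncated configurations at time $T$ agree. The second marginal of $\nu'$ is at most the law of the trajectory on $\mathbf x+\mathbf e_i$. So every event concerning the truncated configuration is at least as likely on $\mathbf x+\mathbf e_i$ as on $\mathbf x$, up to a uniform $o(1)$. Applying this also to complements proves the theorem. ∎

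### 6.4 All-voting, non-collapsing CRDs decide exactly the predicates with a cutoff

A CRD is *non-collapsing* if the size of its smallest reachable stable configuration tends to infinity with the input size. Doty and Heckmann [8] show that non-collapsing, all-voting, entirely execution bounded CRDs decide only *eventually constant* predicates, which are constant once all coordinates are large. They also show that a leaderless execution bounded CRD is entirely execution bounded, after unproducible species are removed.

Their potential argument, combined with Lemma 2.2, gives the exact class. For example, it excludes the eventually constant predicate "$x_1=0$ and $x_2$ is odd".

**Theorem 6.6.** On nonzero inputs, non-collapsing, all-voting, entirely execution bounded CRDs stably decide exactly the predicates with a cutoff. The same holds for leaderless execution bounded population protocols.

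*Proof.* Suppose such a CRD decides a predicate without a cutoff. Using Lemma 2.2, supply the input gradually along the increasing chain
$$\mathbf b,\quad\mathbf b+\mathbf e_i,\quad\mathbf b+\mathbf p,\quad\mathbf b+\mathbf p+\mathbf e_i,\quad\dots,$$
running to a stable configuration after each addition. By Theorem 3.1, only $O(k)$ reactions occur up to input $\mathbf b+k\mathbf p$. However, the vote flips at least $k$ times. Each flip consumes every molecule of a stable configuration, and the sizes of these configurations tend to infinity. This is a contradiction.

Conversely, let $\phi$ have cutoff $c\ge1$. We use a standard counting protocol. Each agent stores a *holding* and an *estimate* in $\{0,\dots,c\}^d$, both initially equal to its input unit vector. It votes $\phi$ of its estimate.

When two agents meet, in each coordinate where both holdings are positive, one agent takes their sum capped at $c$ and the other takes 0. Both then raise their estimates to the coordinatewise maximum of all their holdings and estimates. Every interaction that changes the configuration reduces the number of positive holdings or raises an estimate, so all executions are finite. At termination every estimate equals $\min(\mathbf x,c)$. ∎

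## 7 Conclusion

Execution bounded CRNs with a leader compute all semilinear predicates and functions in polylogarithmic convergence time. For predicates there is a gap: those with a cutoff take $O(\log n)$ time, and all others take exactly $\Theta(\log^3n)$. For functions, $O(\log^3 n)$ is optimal in the worst case, already for $x\bmod2$.

Our polylogarithmic bounds concern convergence. For stabilization we improve $O(n\log n)$ to $O(n)$, but we do not prove a matching lower bound. We also do not classify individual functions by their convergence time, or determine the best convergence time of execution bounded CRNs without a leader.

## References

1. D. Angluin, J. Aspnes, Z. Diamadi, M. J. Fischer, R. Peralta. Computation in networks of passively mobile finite-state sensors. *PODC 2004*, 290–299.
2. D. Angluin, J. Aspnes, D. Eisenstat. Fast computation by population protocols with a leader. *Distributed Computing* 21:183–199, 2008.
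3. D. Angluin, J. Aspnes, D. Eisenstat, E. Ruppert. The computational power of population protocols. *Distributed Computing* 20:279–304, 2007.
4. A. Belleville, D. Doty, D. Soloveichik. Hardness of computing and approximating predicates and functions with leaderless population protocols. arXiv:1811.01235.
5. H.-L. Chen, R. Cummings, D. Doty, D. Soloveichik. Speed faults in computation by chemical reaction networks. *Distributed Computing* 30, 2017.
6. H.-L. Chen, D. Doty, D. Soloveichik. Deterministic function computation with chemical reaction networks. *Natural Computing* 13:517–534, 2014.
7. P. Czerner, R. Guttenberg, M. Helfrich, J. Esparza. Fast and succinct population protocols for Presburger arithmetic. *Journal of Computer and System Sciences* 140:103481, 2024.
8. D. Doty, B. Heckmann. The computational power of discrete chemical reaction networks with bounded executions. *DISC 2024*; arXiv:2405.08649.
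9. D. Doty, D. Soloveichik. Stable leader election in population protocols requires linear time. arXiv:1502.04246.
10. L. Gąsieniec, T. Grodzicki, T. Jurdziński, J. Kowalski, G. Stachowiak. Efficient stable population protocols for parity and beyond. arXiv:2512.20163.
11. S. Ginsburg, E. H. Spanier. Semigroups, Presburger formulas, and languages. *Pacific Journal of Mathematics* 16:285–296, 1966.
12. R. M. Karp, R. E. Miller. Parallel program schemata. *Journal of Computer and System Sciences* 3:147–195, 1969.
13. A. Kosowski, P. Uznański. Population protocols are fast. arXiv:1802.06872.
14. J. E. Robertson. A new class of digital division methods. *IRE Transactions on Electronic Computers* EC-7, 1958.
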